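\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\K{{\mathbb K}}
\def\E{{\mathbb E}}
\def\eps{{\varepsilon}}
\def\p{{\bf p}}
\def\X{{\mathcal X}}
\def\Y{{\mathcal S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Dense unit-distance graphs have rigid parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Raz and Solymosi showed that a planar framework in general position with about $n^{3/2}$ edges has a rigid subframework. The frameworks that arise in Erd\H os's unit distance problem have all edges of length one. They have only $O(n^{4/3})$ edges, so this theorem says nothing about them. We prove that $Cn^{6/5+\eps}$ unit edges force a rigid subframework, with no general position assumption. It follows that all but $O(n^{6/5+\eps})$ of the unit distances in any $n$-point set lie in rigid pieces, each congruent to a configuration with algebraic coordinates. The proof studies the poles of a hypothetical motion. Its main ingredients are an incidence bound over valued fields of residue characteristic zero and the bicycle monodromy of closed walks.
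\end{abstract}

\section{Introduction}
A {\it framework} $(G,\p)$ consists of a finite graph $G$ and an injective map $\p$ from its vertices to $\R^2$. It is {\it rigid} if every placement of the vertices that is close enough to $\p$ and has the same edge lengths is congruent to $\p$. We call it a {\it unit framework} if all its edges have length one.

For generic $\p$, rigidity depends only on $G$ and is decided by counting edges~\cite{AR,Lam}. Far less is known about special placements. Raz and Solymosi~\cite{RS} proved that if no three of the $n$ vertices are collinear, then $n^{3/2}$ edges, up to logarithmic factors, force a rigid subframework. They expected that fewer edges would do.

The question gained importance through the unit distance problem, which asks for the largest number $u(n)$ of edges in a unit framework on $n$ vertices. Spencer, Szemer\'edi and Trotter~\cite{SST} proved that $u(n)=O(n^{4/3})$. Pach, Raz and Solymosi~\cite{PRS} conjectured that the exponent $3/2$ in~\cite{RS} can be lowered to $7/6$, and showed that this would improve the bound on $u(n)$ by a power of $\log n$. Their deduction applies the conjecture only to unit frameworks. For these, a rigidity theorem has content only if its exponent is below $4/3$.

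In 2026 OpenAI~\cite{OAI} proved by arithmetic methods that $u(n)=O(n^{4/3-c})$, and Solymosi~\cite{Sol} obtained the explicit value $c\approx 3\cdot10^{-150}$. In the other direction, $u(n)>n^{1.014}$ for infinitely many $n$, by Sawin's refinement of OpenAI's counterexample to the conjecture of Erd\H os; see~\cite{Sol} for the history. To our knowledge, no published result forces a rigid part in a unit framework anywhere in the range between these bounds.

\paragraph{Our results.}
We show that rigid parts appear at every exponent above $6/5$.

\begin{thm}\label{main}
For every $\eps>0$ there is a constant $C_\eps$ with the following property. Let $(G,\p)$ be a unit framework with $n$ vertices and at least $Cn^{6/5+\eps}$ edges, where $C\ge C_\eps$. Then there is a set $S$ of at least four vertices such that $(G[S],\p|_S)$ is rigid and has at least $\frac C2|S|^{6/5+\eps}$ edges.
\end{thm}

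\begin{cor}\label{cor}
Let $\eps>0$.

\noindent(a) A framework with $n$ vertices, at most $k$ distinct edge lengths, and at least $C_\eps kn^{6/5+\eps}$ edges has a rigid subframework on at least four vertices.

\noindent(b) The unit distance pairs of any $n$ points in $\R^2$, with at most $C_\eps n^{6/5+\eps}$ exceptions, can be partitioned into rigid frameworks. Each of these has at least $\frac12C_\eps m^{6/5+\eps}$ edges, where $m\ge4$ is its number of vertices, and is congruent to a framework with algebraic coordinates.
\end{cor}

Theorem~\ref{main} is the case of the Pach--Raz--Solymosi conjecture used in~\cite{PRS}, with $6/5+\eps$ in place of $7/6$. We do not reach $7/6$, and we do not treat arbitrary edge lengths. At least order $n\log n$ edges are needed, because the hypercube example of~\cite{RS} can be built from unit vectors.

\paragraph{The method.}
The positions of the vertices of a flexible framework are functions on an algebraic curve. At a point of this curve, the orders of vanishing of the edge vectors split the edges into two colours, as in Grasegger, Legersk\'y and Schicho~\cite{GLS}. Our main step shows that, in a densest subgraph with exponent above $6/5$, one of the two colours is always rare. Adjacent vertices then share few poles, and the traces of certain matrix products along closed walks are almost constant. This leaves too few walks of length five between two given vertices.

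Several ideas come from the arithmetic proofs in~\cite{OAI,Sol}: passing to a densest subgraph, charging a rare colour to endpoints, comparing heights along paths of length two, and differentiating over the elements of small height. Those proofs show that one colour is rare only at densities extremely close to $n^{4/3}$, and our argument for this step is different. Within it, Lemma~\ref{ek} is a finite analogue of the high entropy argument of Einsiedler and Katok~\cite{EK}. The matrices we use are those of the discrete bicycle transformation~\cite{TT}, and controlling an invariant of a motion through its poles goes back to the proof of the bellows theorem in~\cite{CSW}.

Section~\ref{sec:ext} collects properties of densest subgraphs. Section~\ref{sec:val} proves the incidence statement over valued fields, and Section~\ref{sec:poles} applies it to a motion. Section~\ref{sec:mon} treats the matrix products. Section~\ref{sec:proof} completes the proofs.

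\section{Extremal graphs}\label{sec:ext}
Fix $1/5<\alpha<1$. Call a bipartite graph $G=(V,E)$ on $n$ vertices {\it extremal} if $|E|\ge n^{1+\alpha}$ and
\begin{equation}\label{ext}
\text{every $U\subset V$ spans at most }(|U|/n)^{1+\alpha}|E|\text{ edges.}
\end{equation}
Put $\Delta=|E|/n$, $T=\log n$ and $\theta=1/(1+\alpha)$. Asymptotic notation refers to a sequence of extremal graphs with $n\to\infty$, and constants may depend on $\alpha$. We identify a subgraph with its edge set, and call it {\it large} if it has $n^{-o(1)}|E|$ edges. The letter $H$ denotes Shannon entropy.

\begin{lem}\label{basic}
Let $G$ be extremal. For each $c>0$ there is $c'>0$ such that the following hold.

\noindent(a) A set of $an$ vertices meets at least $a|E|$ and at most $O(a^\alpha|E|)$ edges.

\noindent(b) Deleting $f|E|$ edges leaves a component with at least $(1-f/\alpha)n$ vertices.

\noindent(c) If the edges are coloured red and blue, with at least $c|E|$ of each colour, then at least $c'n$ vertices have at least $c'\Delta$ edges of each colour.

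\noindent(d) Let $L$ be a set of at least $cn$ vertices on one side of $G$, and select at least $c\Delta$ edges at each of them. Then some component of the selected graph contains at least $c'n$ vertices of $L$.
\end{lem}
\begin{proof}
(a) For the lower bound apply \eqref{ext} to the complement. For the upper bound split $V$ into $O(1/a)$ sets of size at most $an$, and apply \eqref{ext} to the union of each with the given set.

(b) If the components have $a_1n\ge a_2n\ge\cdots$ vertices, then $1-f\le\sum a_i^{1+\alpha}\le a_1^\alpha\le1-\alpha(1-a_1)$.

(c) Let $f$ be the fraction of red edges. The vertices with at least $c'\Delta$ red edges span all but $c'|E|$ of the red edges, so there are at least $(f-c')^\theta n$ of them. The same holds for blue, and $(f-c')^\theta+(1-f-c')^\theta\ge1+c'$ for small $c'$.

(d) A component with $a_in$ vertices of $L$ has at least $(ca_i)^\theta n$ vertices. Hence $1\ge\sum(ca_i)^\theta\ge c^{1+\theta}(\max a_i)^{\theta-1}$.
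\end{proof}

\begin{lem}\label{label}
Let $e=(p,\ell)$ be a random edge of $G$ with $H(e)\ge\log|E|-o(T)$, and let $W$ be a function of $e$. Then
$$H(W)=O\bigl(H(W\mid p)+H(W\mid\ell)\bigr)+o(T).$$
\end{lem}
\begin{proof}
For each edge, let $Z$ be the least positive integer such that the edge has probability at most $\exp(Z)/|E|$ and its value of $W$ has conditional probability at least $\exp(-Z)$ given either endpoint. Since $x\log x\ge-1$, we have
$$\E Z\le H(W\mid p)+H(W\mid\ell)+\log|E|-H(e)+2.$$
Let $E_{w,k}$ be the set of edges with $W=w$ and $Z=k$. For fixed $k$, each vertex meets at most $\exp(k)$ of these sets, so \eqref{ext} gives $\sum_w\Pr(E_{w,k})^\theta\le\exp(2k)$. Writing $\Pr(W)$ for the probability of the value taken by $W$, we get
$$\E\bigl[\Pr(W)^{\theta-1}\exp(-3Z)\bigr]\le\sum_{k\ge1}\exp(-k)\le1.$$
By Jensen's inequality, $(1-\theta)H(W)\le3\,\E Z$.
\end{proof}

\section{Incidences over a valued field}\label{sec:val}
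Let $K$ be a field with a non-archimedean absolute value and residue field $\C$. Write $a\sim b$ if $a=b$ or $|a-b|<|b|$. A {\it chart} of $G$ consists of vertex sets $P$ and $L$ on opposite sides, injective maps $x:P\to K$ and $s:L\to K$, and a function $\psi:P\times L\to K$ that vanishes on the edges of $G$ and satisfies
\begin{equation}\label{mixed}
\psi(p,\ell)-\psi(p',\ell)-\psi(p,\ell')+\psi(p',\ell')\sim\bigl(x(p)-x(p')\bigr)\bigl(s(\ell)-s(\ell')\bigr)
\end{equation}
for all $p,p'\in P$ and $\ell,\ell'\in L$. The model is a set of points with abscissas $x$ and a set of lines with slopes $s$. The definition is symmetric, so the lemmas below also hold with $P$ and $L$ exchanged. The goal of this section is the following statement.

\begin{prop}\label{nochart}
Fix $c>0$. If $n$ is large, then an extremal graph has no chart in which $|L|\ge cn$ and every $\ell\in L$ has at least $c\Delta$ neighbours with $|x|\ge1$ and at least $c\Delta$ neighbours with $|x|<1$.
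\end{prop}

We will reveal $x$ and $s$ one digit at a time and apply the Szemer\'edi--Trotter theorem in the residue field. That theorem loses a constant factor at each use. Most of the work is therefore to show that nearly all the information lies in digits with many possible values.

\paragraph{Cells.}
The maps $x$ and $s$ define ultrametrics $d$ on $P$ and $L$. We write $d(X)$ for the diameter of $X$. For $X\subset P$ and $S\subset L$, call two edges $(p,\ell),(p',\ell')$ in $X\times S$ equivalent if $|\psi(p,\ell')|\le d(X)d(S)$. By \eqref{mixed} this is an equivalence relation. Its classes are the {\it cells} over $X\times S$. Edges with a common endpoint are equivalent, and cells over smaller sets are contained in cells over larger sets.

If $\ell$ and $\ell'$ are neighbours of $p$, then \eqref{mixed} gives, for every $p_0\in P$,
\begin{equation}\label{pencil}
|\psi(p_0,\ell)-\psi(p_0,\ell')|=d(p,p_0)\,d(\ell,\ell').
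\end{equation}
Taking $p_0\in X$ adjacent to $\ell$, we obtain the following fact.
\begin{quote}
$(*)$ If the distance from $p$ to $X$ exceeds $d(X)$, and two neighbours $\ell\ne\ell'$ of $p$ have edges in the same cell over $X\times S$, then $d(\ell,\ell')<d(S)$.
\end{quote}

When $d(X),d(S)>0$, a cell has a {\it reduction} to $\C^2$. Choose an edge $(p_0,\ell_0)$ in it, and $\xi,\sigma\in K$ with $|\xi|=d(X)$ and $|\sigma|=d(S)$. For an edge $(p,\ell)$ of the cell, let $\bar p$ and $\bar\ell$ be the residues of the point and the line
$$\Bigl(\frac{x(p)-x(p_0)}{\xi},\,-\frac{\psi(p,\ell_0)}{\xi\sigma}\Bigr),\qquad {\rm y}=\frac{s(\ell)-s(\ell_0)}{\sigma}\,{\rm x}+\frac{\psi(p_0,\ell)}{\xi\sigma}.$$
By \eqref{mixed}, $\bar p\in\bar\ell'$ if and only if $|\psi(p,\ell')|<d(X)d(S)$. In particular, edges reduce to incidences. Moreover, $\bar p$ is constant on each subcell over $X'\times S$ with $d(X')<d(X)$, and $\bar\ell$ is constant on each subcell over $X\times S'$ with $d(S')<d(S)$.

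\paragraph{Rounds and steps.}
The {\it children} of a set $X$ with $|X|\ge2$ are the classes of the relation $d(p,p')<d(X)$. Pass repeatedly to a largest child until a single element $p_0$ remains, and call $p_0$ the {\it centre} of $X$. A {\it round} splits $X$ in two steps. The {\it level step} splits $X$ according to the value of $d(p,p_0)$. The {\it digit step} splits the set at each level $\rho>0$ into the classes of the relation $d(p,p')<\rho$. Singletons are left alone.

Each resulting part has at most $|X|/2$ elements. Starting from $\X_0=\{P\}$ and applying rounds to all parts, we get partitions $\X_i$ that reach singletons within $2T$ rounds. The distance between two parts of $\X_i$ exceeds both their diameters. Define partitions $\Y_j$ of $L$ in the same way, and write $\X_i(p)$, $\Y_j(\ell)$ for the parts containing $p$, $\ell$.

Given a subgraph $\Gamma\subset P\times L$, let $(p,\ell)$ be a uniform random edge of $\Gamma$. The {\it ratio} of a step or round on the $P$ side is $\deg_\Gamma(\ell,X')/\deg_\Gamma(\ell,X)$, where $X$ and $X'$ are the parts containing $p$ before and after it. A {\it companion} for round $i$ is a uniform random $\Gamma$-neighbour $p'$ of $\ell$ in $\X_{i-1}(p)$. Note that $(p',\ell)$ is again a uniform edge of $\Gamma$. If $r_i$ is the ratio of round $i$, put
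$$N_P(p,\ell)=\sum_i(1-r_i)=\sum_i\Pr\bigl(p'\notin\X_i(p)\mid p,\ell\bigr).$$
Define $N_L$ symmetrically.

\begin{lem}\label{ek}
For every nonempty $\Gamma$ we have $\E[N_PN_L]=o(T^2)$.
\end{lem}
\begin{proof}
For rounds $i$ and $j$ on the two sides, choose companions $p'$ and $\ell'$, independently given $(p,\ell)$. We must bound the sum over $i,j$ of the probability that $\X_i(p)\ne\X_i(p')$ and $\Y_j(\ell)\ne\Y_j(\ell')$.

Fix a large constant $R$. Call a part {\it heavy} if it has at least $1/R$ of the elements of its parent in the preceding round. Each vertex lies in at most $T/\log R$ parts that are not heavy. So the outcomes in which one of the four parts is not heavy contribute $O(T^2/\log R)$.

Consider two heavy parts $X_0,X_1\in\X_i$ with the same parent, and condition on $p\in X_0\cup X_1$. Let $m_j$ be the probability that $p\in X_1$, given the cell of the edge over $(X_0\cup X_1)\times\Y_j(\ell)$. This is a martingale in $j$ with values in $[0,1]$, so
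$$\sum_j\E|m_j-m_{j-1}|\le\sqrt{2T}.$$
For two heavy parts $S_0,S_1\in\Y_j$ with the same parent, define $m'_i$ symmetrically. A {\it block} for $(i,j)$ is a cell $Q$ over such a set $(X_0\cup X_1)\times(S_0\cup S_1)$. Each remaining outcome determines a block containing $(p,\ell)$. The numbers $m=m_{j-1}$ and $m'=m'_{i-1}$ are constant on $Q$. Put
$$\eta(Q)=\E\bigl[\,|m_j-m|+|m'_i-m'|\bigm|Q\bigr].$$
In each round a vertex lies in at most $R$ pairs of heavy parts. Hence $\sum_{i,j}\sum_Q\Pr(Q)\eta(Q)=O(R^2T^{3/2})$, and blocks with $\eta(Q)>T^{-1/4}$ contribute $o(T^2)$.

Let $D$ be a cell over the product of $X_0\cup X_1$ with a part of $\Y_{j-1}$. The probability that $(p,\ell)$ and $(p',\ell)$ lie in $D$, one over $X_0$ and one over $X_1$, is at most $2\min(m,1-m)\Pr(D)$. So blocks with $m$ or $m'$ outside $[R^{-2},1-R^{-2}]$ contribute $O(T^2/R)$.

Now reduce a remaining block $Q$. After an affine change of coordinates, $X_a$ has abscissa $a$ and $S_b$ has slope $b$, for $a,b\in\{0,1\}$. Put $\mu_1=m$, $\mu_0=1-m$, $\mu_1'=m'$, $\mu_0'=1-m'$, and
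$$\omega_{ab}(y)=\Pr\bigl(\bar p=(a,y),\ \ell\in S_b\mid Q\bigr)/(\mu_a\mu'_b),\qquad y\in\C.$$
The edges with a given $\bar\ell$ form a union of the cells that define $m_j$. Comparing the masses at the two points of each line, we find that
$$\omega_{00}(y)-\omega_{10}(y)\qquad\text{and}\qquad\omega_{01}(y)-\omega_{11}(y+1)$$
have $\ell^1$ norm at most $R^6\eta(Q)$. Comparing the two lines at each point gives the same bound for $\omega_{00}-\omega_{01}$ and $\omega_{10}-\omega_{11}$. Therefore
$$\sum_y|\omega_{ab}(y+1)-\omega_{ab}(y)|\le4R^6T^{-1/4}.$$
The function $\omega_{ab}$ has finite support, and $y,y+1,y+2,\dots$ are distinct because the characteristic is zero. So $\max\omega_{ab}\le T^{-1/5}$ for large $n$.

Let $C_{ij}$ be the cell of $(p,\ell)$ over $\X_i(p)\times\Y_j(\ell)$. Within $Q$ it determines $\bar p$ and $\bar\ell$, and $Q\subset C_{i-1,j-1}$. Thus, in the remaining outcomes, $C_{ij}$ has conditional probability at most $T^{-1/5}$ given $C_{i-1,j-1}$. These outcomes contribute at most
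$$\frac5{\log T}\sum_{i,j}H(C_{ij}\mid C_{i-1,j-1})=O(T^2/\log T),$$
by the chain rule along each of the $O(T)$ diagonals. As $R$ is arbitrary, the lemma follows.
\end{proof}

\paragraph{Uniform subgraphs.}
Call a large subgraph $\Gamma$ {\it $P$-uniform} if there are integers $q_t\ge1$, one for each step $t$ on the $P$ side, with the following properties. All but $o(T)$ of them equal $1$, and $\sum_t\log q_t\le\log\Delta+o(T)$. Also, step $t$ divides the $\Gamma$-neighbours of any $\ell$ in any one part among at most $q_t$ new parts. Every large subgraph of $\Gamma$ is then $P$-uniform with the same $q_t$.

Let $r_t$ be the ratio of step $t$, and let $h_t=\E\log(1/r_t)$ be the entropy of the new part given $\ell$ and the old part. Then $h_t\le\log q_t$, while $\sum h_t=H(p\mid\ell)\ge\log(|\Gamma|/n)$. Hence
\begin{equation}\label{flat}
\sum_t\log q_t=\log\Delta+o(T),\qquad\sum_t(\log q_t-h_t)=o(T).
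\end{equation}
Let $\delta\to0$ slowly, and call $t$ {\it good} if $\log q_t\ge1/\delta$ and $h_t\ge(1-\delta)\log q_t$. The other steps contribute $o(T)$ to $\sum\log q_t$. Since $\Pr(r_t<y/q_t)\le y$ for all $y>0$, we have $\E(\log(1/r_t)-\log q_t)^+\le1$. For a good step it follows that $\E(\log q_t-\log(1/r_t))^+\le2\delta\log q_t$. So, uniformly over good steps,
\begin{equation}\label{good}
q_t\to\infty,\qquad\text{and}\qquad r_t\le q_t^{-1+o(1)}\text{ with probability }1-o(1).
\end{equation}

\begin{lem}\label{unif}
Let $\Gamma$ be large, with all degrees at most $\Delta T$. If $N_P=o(T)$ on at least a third of its edges, then $\Gamma$ has a $P$-uniform subgraph.
\end{lem}
\begin{proof}
For each of these edges, record $k_t=\lfloor\log_2(1/r_t)\rfloor$ for all steps $t$. There are $O(T)$ steps, at most $4N_P=o(T)$ of the $k_t$ are nonzero, and their sum is at most $\log_2(\Delta T)$. So there are $n^{o(1)}$ possible records. Keep the edges with the most common record, and put $q_t=2^{k_t+1}-1$.
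\end{proof}

\begin{lem}\label{levels}
If $\Gamma$ is $P$-uniform, then the level steps contribute $o(T)$ to $\sum\log q_t$.
\end{lem}
\begin{proof}
Let $I$ be the set of rounds whose level step $t$ has $q_t>1$, and give such a round the weight $\log q_t$. Thus $|I|=o(T)$.

Suppose that a number $\beta=\beta(\ell)>0$ is assigned to each $\ell$. For an edge $(p,\ell)$ and a round $i$, let $p_0$ be the centre of $\X_{i-1}(p)$ and put $\rho=d(p,p_0)$. The {\it outer box} of $\ell$ is
$$\{\ell'\in L:\ d(\ell,\ell')\le\beta,\ \ |\psi(p_0,\ell)-\psi(p_0,\ell')|\le\rho\beta\},$$
and the {\it inner box} is obtained by making the second inequality strict. The edge {\it succeeds} in round $i$ if $\rho=0$ or the inner box has at most half as many elements as the outer box.

Let $\rho>0$, and consider two neighbours of $p$ with the same $\beta$. By \eqref{pencil}, they have the same boxes if their distance is less than $\beta$. If their distance equals $\beta$, they have the same outer box and disjoint inner boxes, so one of them succeeds.

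We claim that one can choose $\beta$, a large $\Gamma'\subset\Gamma$, and a set $I'\subset I$ with at least half of the weight, so that every edge of $\Gamma'$ succeeds in every round of $I'$. For an edge $(p,\ell)$, take the first $j$ such that $\Y_j(\ell)$ contains at most a fraction $T^{-5}$ of the $\Gamma$-neighbours of $p$. This exists for all but $nT^5$ edges. There is a set $\Gamma_1$ of $\Omega(|\Gamma|/T)$ edges with the same $j$ on which one of the following cases holds throughout.

\smallskip\noindent{\it Case 1: the fraction is less than $T^{-10}$.}
Then round $j$ has ratio at most $T^{-5}$, measured in $\Gamma$, on every edge of $\Gamma_1$. Let $\beta(\ell)$ be the distance from $\ell$ to the centre of $\Y_{j-1}(\ell)$, and discard the at most $T^{-5}|\Gamma|$ edges of $\Gamma_1$ that end at these centres. Fix $p$ and $i$, and consider the neighbours of $p$ in one part of $\Y_{j-1}$. Those that fail and have a given $\beta$ lie in one part of $\Y_j$. If $\ell$ fails and $\beta(\ell')<\beta(\ell)$, then $d(\ell,\ell')=\beta(\ell)$. By \eqref{pencil}, the outer box of $\ell'$ then lies in the outer box of $\ell$ and misses its inner box, so it is less than half as large. Hence the failing neighbours lie in $O(T)$ parts of $\Y_j$. Summing over $i$, only $O(T^{-3}|\Gamma|)$ edges of $\Gamma_1$ ever fail. The claim holds with $I'=I$.

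\smallskip\noindent{\it Case 2: the fraction is at least $T^{-10}$.}
Then each $p$ has $\Gamma_1$-edges to at most $T^{10}$ parts of $\Y_j$. By Lemma~\ref{label}, $H(\Y_j(\ell))=o(T)$ for a uniform edge of $\Gamma_1$. So half of $\Gamma_1$ ends in a family of $n^{o(1)}$ parts. Vertices $p$ that use only one part of this family account for at most $T^{-5}|\Gamma|$ of these edges. Hence there are two parts $S,S'$ such that the vertices with $\Gamma_1$-edges to both meet a large subgraph of $\Gamma$. Let $\beta$ be the distance between $S$ and $S'$. For each such vertex $p$ and each round, either all its edges to $S$ succeed or all its edges to $S'$ succeed. Keep, at each $p$, a group that succeeds in rounds of at least half the total weight. The kept edges form a large subgraph. Since $I$ has $n^{o(1)}$ subsets, the claim follows by the pigeonhole principle.

\smallskip
Now take a uniform edge $(p,\ell)$ of $\Gamma'$. For $i\in I'$, let $R_i$ count the levels $\rho$, greater than the level of $p$, at which $\ell$ has a $\Gamma'$-neighbour in $\X_{i-1}(p)$. For such a level $d(p,p_0)<\rho$, so by \eqref{mixed} we may replace $p_0$ by $p$ in the definition of both boxes. These levels are distinct, also across rounds. The boxes are therefore nested, and their size halves at each level. Thus $\sum_iR_i\le2T$.

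Given $\ell$ and $\X_{i-1}(p)$, the integer $R_i$ determines the level of $p$. So in $\Gamma'$ the level steps of $I'$ have total entropy at most
$$\sum_{i\in I'}H(R_i)\le\sum_{i\in I'}\bigl(1+\log(1+\E R_i)\bigr)=o(T),$$
by concavity and $|I'|=o(T)$. Apply \eqref{flat} to $\Gamma'$.
\end{proof}

\begin{lem}\label{other}
If $\Gamma$ is $L$-uniform, then $\E N_P=o(T)$.
\end{lem}
\begin{proof}
By \eqref{flat} and Lemma~\ref{levels}, there is a good digit step on the $L$ side. Its ratio is at most $1/q$ with probability $1-o(1)$, for some $q\to\infty$. Let $S$ be the part containing $\ell$ just before this step, and let $C_i$ be the cell of the edge over $\X_i(p)\times S$.

Fix a round $i$, and condition on $p$ and $S$. This determines $C_{i-1}$, which also contains the companion edge $(p',\ell)$. At most $\sqrt q$ values of $C_i$ have probability at least $q^{-1/2}$ given $C_{i-1}$. If $(p',\ell)$ lies in a specified one of them and $p'\notin\X_i(p)$, then $(*)$ determines the part containing $\ell$ after the digit step. Consequently
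$$\Pr\bigl(p'\notin\X_i(p)\bigr)\le o(1)+q^{-1/2}+\frac{2H(C_i\mid C_{i-1})}{\log q}.$$
Sum over the $O(T)$ rounds, using $\sum_iH(C_i\mid C_{i-1})\le2T$.
\end{proof}

We use the complex Szemer\'edi--Trotter theorem of T\'oth~\cite{Toth} and Zahl~\cite{Zahl}: $a$ points and $b$ lines in $\C^2$ have $O((ab)^{2/3}+a+b)$ incidences. It has the following consequence, for an absolute $c_0>0$ and all large $k,k'$. If every line of a nonempty finite configuration contains more than $k$ points, and every point lies on more than $k'$ lines, then there are more than $c_0k^2k'$ points.

\begin{lem}\label{st}
Let $\Gamma$ be uniform on both sides, with parameters $q_t$ and $q'_{t'}$, and let $t,t'$ be good digit steps on the $P$ and $L$ sides. Let $C$ be the cell of a random edge for the partitions just before $t$ and $t'$, and let $C'$ be its cell after performing $t$ only. Then
$$H(C'\mid C)\ge(1-o(1))(2\log q_t+\log q'_{t'}).$$
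\end{lem}
\begin{proof}
By \eqref{good} there are $q=q_t^{1-o(1)}$ and $q'=(q'_{t'})^{1-o(1)}$ such that the event $F$ that the two ratios are at most $1/q$ and $1/q'$ has probability $1-o(1)$. Condition on a cell $C$ that meets $F$, and reduce it. The two digit steps split its parts by the abscissa of $\bar p$ and the slope of $\bar\ell$. So, for a point $a$ and a line $b$,
$$\Pr(F,\ \bar p=a,\ \bar\ell=b)\le\min\bigl(\Pr(\bar\ell=b)/q,\ \Pr(\bar p=a)/q'\bigr).$$
Put $k=q/\log q$ and $k'=q'/\log q'$. Let $A$ be the set of points of probability at least $1/(c_0k^2k')$, so that $|A|\le c_0k^2k'$. We can then remove all incidences of $A$ by repeatedly deleting a line with at most $k$ remaining incidences or a point with at most $k'$. Summing the last display over the deletions gives
$$\Pr(F,\ \bar p\in A)\le k/q+k'/q'=o(1).$$
Since $C'$ determines $\bar p$, its conditional probability given $C$ is below $1/(c_0k^2k')$ for all but an $o(1)$ fraction of the edges.
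\end{proof}

\begin{proof}[Proof of Proposition~\ref{nochart}]
Suppose that such charts exist for a sequence with $n\to\infty$. Take the edges in $P\times L$ with $|x|\ge1$, and delete those that meet a vertex of degree above $\Delta T$. By Lemma~\ref{basic}(a) the result is large. By Lemma~\ref{ek}, one of $N_P,N_L$ is $o(T)$ on a third of its edges. Lemma~\ref{unif} gives a subgraph that is uniform on that side. Lemmas~\ref{other} and~\ref{unif} then give a subgraph $\Gamma$ that is uniform on both sides.

Let $f_1,\dots,f_a$ be the values $\log q_t$ of the good digit steps on the $P$ side, in order, and let $f'_1,\dots,f'_b$ be those on the $L$ side. By \eqref{flat} and Lemma~\ref{levels}, each list has sum $\log\Delta+o(T)$. We may interleave the steps of the two sides in any way. Each interleaving gives a refining sequence of cells, whose conditional entropies add up to at most $\log|E|$.

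\smallskip\noindent{\it The number $b$ tends to infinity.}
Otherwise, along a subsequence, some digit step on the $L$ side has entropy $\Omega(T)$ while all earlier steps together have entropy $o(T)$. Let $S$ be the part containing $\ell$ before this step. Then $H(S\mid p)=o(T)$, so $H(S)=o(T)$ by Lemma~\ref{label}.

Let $P'$ be the set of points with $|x|<1$, and let $p'$ be a uniform $G$-neighbour of $\ell$ in $P'$. The degree bound gives $H(\ell)\ge\log n-o(T)$, so $H(p',\ell)\ge\log|E|-o(T)$. Let $W$ be the cell of $(p',\ell)$ over $P'\times S$. It is determined by $\ell$, and also by the pair $(p',S)$. So $H(W)=o(T)$, again by Lemma~\ref{label}. But by $(*)$, the pair $(p,W)$ determines the outcome of the digit step. That step therefore has entropy $o(T)$, a contradiction.

\smallskip\noindent{\it All $f_i$ and $f'_j$ are $o(T)$.}
Stop the $P$ side just before the step with value $f_i$, and run through the whole $L$ side. Lemma~\ref{st}, with the sides exchanged, gives $(1-o(1))bf_i\le\log|E|$. So $\max f_i=o(T)$. Hence $a\to\infty$, and the same argument gives $\max f'_j=o(T)$.

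\smallskip\noindent{\it Interleaving the two sides.}
Merge the partial sums of the two lists into one sequence $\tau_1\le\tau_2\le\cdots$, and put $\tau_0=0$. Perform the good digit steps in this order until one list is exhausted, always advancing both sides to their next good digit step. Each step corresponds to the interval between two consecutive partial sums of its own list. When we perform the step ending at $\tau_k$, the interval of the step waiting on the other side contains $[\tau_{k-1},\tau_{k+1}]$. By Lemma~\ref{st}, performing a step of value $f$ thus adds entropy at least
$$(1-o(1))(2f+\tau_{k+1}-\tau_{k-1}).$$
The values $f$ add up to $2\log\Delta-o(T)$, and so do the differences $\tau_{k+1}-\tau_{k-1}$. Therefore
$$6\log\Delta-o(T)\le\log|E|=\log n+\log\Delta.$$
This contradicts $\Delta\ge n^\alpha$, because $\alpha>1/5$.
\end{proof}

\section{Poles of a motion}\label{sec:poles}
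In this section $(G,\p)$ runs through a sequence of non-rigid unit frameworks with $G$ extremal and $n\to\infty$. By Lemma~\ref{basic}(b), $G$ is connected.

The Nash curve selection lemma~\cite[Proposition 8.1.13]{BCR} says that a point in the closure of a semialgebraic set is the starting point of an analytic arc in that set whose coordinates are algebraic functions. It gives such an arc $\p(t)$ of placements with unit edges, where $\p(0)=\p$ and $\p(t)$ is not congruent to $\p$ for $t>0$. Regard the position of vertex $i$ as a complex-valued function $z_i$ of the real variable $t$, and put $w_i=\bar z_i$. Together with $t$, these functions generate a function field $K$ of one variable over $\C$, on which complex conjugation acts. The $z_i$ are distinct. For an edge $ij$ we have
$$u_{ij}:=z_j-z_i=(w_j-w_i)^{-1}.$$
Some ratio of two edge vectors $u$ is nonconstant, since otherwise all $\p(t)$ would be congruent.

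Let $v$ range over the orders of vanishing at the points of the smooth projective curve of $K$. The {\it height} $\hgt(f)=\sum_v\max(0,-v(f))$ is the number of poles of $f$. For $f\ne0$ it is also the number of zeros.

\begin{lem}\label{rare}
For a valuation $v$ and an integer $k$, colour an edge red if $v(u)\ge k$ and blue otherwise. Then one of the colours has $o(|E|)$ edges, uniformly in $v$ and $k$.
\end{lem}
\begin{proof}
Suppose that, along a subsequence, both colours have $\Omega(|E|)$ edges. We construct a chart forbidden by Proposition~\ref{nochart}. Put $|f|=\exp(-v(f))$. After multiplying all $z_i$ by a suitable element of $K$ and all $w_i$ by its inverse, an edge is red if and only if $|u|\le1$.

By Lemma~\ref{basic}(c) there is a set $L$ of $\Omega(n)$ vertices on one side, each with $\Omega(\Delta)$ edges of each colour. We shrink $L$ by a constant factor four times.

First, a blue edge changes $w$ by less than $1$. By Lemma~\ref{basic}(d) we may assume that $|w_\ell-w_{\ell'}|<1$ for all $\ell,\ell'\in L$. If $p$ has a red edge to $L$, then all its edges to $L$ now have the same value $|u|=\rho_p\le1$. Any two of its neighbours in $L$ satisfy
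\begin{equation}\label{close}
|z_\ell-z_{\ell'}|=\rho_p^2\,|w_\ell-w_{\ell'}|<\rho_p.
\end{equation}

Second, order the red edges at each $\ell$ by $|u|$, and divide them into a lower, a middle and an upper third. Let $I_\ell$ be the closed interval spanned by the values in the middle third. We claim that some number $\rho$ lies in $\Omega(n)$ of these intervals. Suppose that no number lies in more than $\delta n$ of them, for a small constant $\delta$. Sort the intervals by their left endpoints, and mark every $\lceil\sqrt\delta n\rceil$th left endpoint. Only $O(\sqrt\delta n)$ intervals contain a mark, and at most $\lceil\sqrt\delta n\rceil$ lie in each gap left by the marks. Middle edges $p\ell$ and $p\ell'$ force $\rho_p\in I_\ell\cap I_{\ell'}$. So the middle edges at the vertices with unmarked intervals violate Lemma~\ref{basic}(d). This proves the claim, and we may assume that $\rho\in I_\ell$ for all $\ell\in L$.

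Third, apply Lemma~\ref{basic}(d) to the lower thirds. By \eqref{close}, after translating the $z_i$, we may assume that $|z_\ell|<\rho$ on $L$. The other endpoint $p$ of an upper edge then has $\rho\le|z_p|\le1$, and that of a blue edge has $|z_p|>1$.

Fourth, the classes of nonzero elements under $\sim$ come in pairs, exchanged by negation. Choose one class from each pair at random. Let $P$ consist of those endpoints of upper or blue edges whose $z_p$ lies in a chosen class. With probability at least $1/4$, a given $\ell$ keeps at least half of its upper edges and half of its blue edges. So we may assume that every $\ell\in L$ does. Now $|z_p+z_{p'}|=\max(|z_p|,|z_{p'}|)$ on $P$.

Put $x(p)=z_p^{-2}$, $s(\ell)=z_\ell$ and $\psi(p,\ell)=(z_p-z_\ell)^{-1}-(w_p-w_\ell)$. Both $x$ and $s$ are injective. With $z=z_p$, $z'=z_{p'}$, $s=z_\ell$ and $s'=z_{\ell'}$, the left side of \eqref{mixed} equals
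$$\frac{(s-s')(z'-z)(z+z'-s-s')}{(z-s)(z-s')(z'-s)(z'-s')}\sim(s-s')\bigl(z^{-2}-z'^{-2}\bigr).$$
This is the required chart.
\end{proof}

Let $\kappa$ be an indeterminate, and put
$$M(u)=\begin{pmatrix}1&\kappa u\\ \kappa/u&1\end{pmatrix},\qquad\text{so that}\qquad M(-u)M(u)=(1-\kappa^2)I.$$
The {\it monodromy} of a walk with edge vectors $u_1,\dots,u_r$ is $M(u_r)\cdots M(u_1)$.

\begin{prop}\label{heights}
There are numbers $\Lambda=\Lambda(n)>0$, subgraphs $G'\subset G$ of minimum degree at least $\Delta/4$, and vertices $i_0$ of $G'$, such that for every fixed $r$ and large $n$:

\noindent(a) If $i$ is within distance $r$ of $i_0$ in $G'$, and $j\ne j'$ are neighbours of $i$ in $G'$, then $\hgt(u_{ij}/u_{ij'})\ge\Lambda/4$.

\noindent(b) For closed walks of length at most $r$ in $G'$, all coefficients of the trace of the monodromy have height $o(\Lambda)$, uniformly.
\end{prop}
\begin{proof}
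For each $v$, let $m_v$ be an integer median of $v(u)$ over the edges. For $k\ge1$, let $f^-_{v,k}$ and $f^+_{v,k}$ be the fractions of edges with $v(u)\le m_v-k$ and with $v(u)\ge m_v+k$. They are $o(1)$ uniformly, by Lemma~\ref{rare}. With $\E$ denoting the average over $E$, put
$$\Lambda=\sum_{v,k}(f^-_{v,k}+f^+_{v,k})=\E\sum_v|v(u)-m_v|.$$
This is finite, and it is positive because some ratio of edge vectors is nonconstant.

\smallskip\noindent{\it Poles at one valuation.}
Fix $v$, and rescale the $z_i$ and $w_i$ by reciprocal factors so that $m_v=0$. This preserves ratios of edge vectors and traces. By Lemma~\ref{basic}(b), for each $k\ge1$ all but $f^-_{v,k}n/\alpha$ of the $z_i$ lie in one coset of $\{z:v(z)>-k\}$. These cosets intersect, so they are nested, and after a translation they all contain $0$. Do the same for the $w_i$ with $f^+_{v,k}$. Put
$$a_i=\max(0,-v(z_i)),\qquad b_i=\max(0,-v(w_i)),\qquad c_i=a_i+b_i.$$
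At most $f^-_{v,k}n/\alpha$ vertices have $a_i\ge k$, and at most $f^+_{v,k}n/\alpha$ have $b_i\ge k$.

On an edge $ij$, the differences $z_j-z_i$ and $w_j-w_i$ cannot both have a pole. So $a_i=a_j$ or $b_i=b_j$, and
$$\eta_v(ij):=\min(c_i,c_j)=\min(a_i,a_j)+\min(b_i,b_j).$$
We have $v(u_{ij})=-\max(a_i,a_j)$ if $a_i\ne a_j$, and $v(u_{ij})=\max(b_i,b_j)$ if $b_i\ne b_j$. Otherwise $-a_i\le v(u_{ij})\le b_i$. In all cases,
\begin{equation}\label{add}
|v(u_{ij})-(b_i-a_i)-(b_j-a_j)|\le2\eta_v(ij).
\end{equation}
Sum over $v$ to define $D_i=\sum_vc_i$ and $\eta(ij)=\sum_v\eta_v(ij)$. The vertex counts above and \eqref{ext} give
\begin{equation}\label{sums}
\sum_iD_i\le\frac{n\Lambda}{\alpha},\qquad\E\,\eta\le\sum_{v,k,\pm}\bigl(f^\pm_{v,k}/\alpha\bigr)^{1+\alpha}=o(\Lambda).
\end{equation}
Also $\Lambda\le\E(D_i+D_j)$, since $|v(u_{ij})|\le c_i+c_j$.

\smallskip\noindent{\it Paths of length two.}
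Let $j\ne j'$ be neighbours of $i$. Put $\phi=u_{ij}/u_{ij'}\ne1$, $e_v=\eta_v(ij)+\eta_v(ij')$ and $e=\sum_ve_v$. Suppose that $c_i>2e_v$ at some $v$. Then $c_j+c_{j'}=e_v$. If $b_i=b_{j'}$, then $a_i\ge c_i-e_v>a_{j'}$, and hence
$$v(\phi-1)=v(z_j-z_{j'})+a_i\ge c_i-2e_v>0.$$
If instead $a_i=a_{j'}$, the same argument with $w$ gives this bound for $\phi^{-1}-1$, and so again for $\phi-1$. Count the zeros of $\phi-1$ for a lower bound on the height, and use \eqref{add} for an upper bound:
\begin{equation}\label{two}
D_i-2e\le\hgt(\phi)=\tfrac12\sum_v|v(\phi)|\le\tfrac12(D_j+D_{j'})+e.
\end{equation}
So each $i$ has at most one neighbour $j$ with $D_i-D_j>6\eta(ij)$. By \eqref{sums},
$$\E|D_i-D_j|\le6\,\E\,\eta+\frac1{|E|}\sum_iD_i=o(\Lambda).$$

Let $\mu$ be a median of the $D_i$. For $y\ge\mu$, the set $\{i:D_i>y\}$ has at most $n/2$ vertices. By \eqref{ext} and Lemma~\ref{basic}(a), at least a fraction $1-2^{-\alpha}$ of the edges that meet this set leave it. Integrating over $y$ gives $\E\max(D_i,D_j)\le\mu+o(\Lambda)$. Hence $\mu\ge\Lambda/3$ for large $n$.

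Let $\delta\to0$ slowly. Delete the $o(|E|)$ edges with $\eta(ij)+|D_i-D_j|>\delta\Lambda$, and then repeatedly delete vertices of degree below $\Delta/4$. The remaining graph $G'$ has more than $|E|/2$ edges. By Lemma~\ref{basic}(a) it contains a vertex $i_0$ with $D_{i_0}\ge\mu$. Now (a) follows from \eqref{two}.

\smallskip\noindent{\it Traces.}
Fix $v$, normalized as above, and put
$$g_i=\begin{pmatrix}1&\kappa z_i\\0&1\end{pmatrix}\ \text{ if }a_i\ge b_i,\qquad g_i=\begin{pmatrix}1&0\\ \kappa w_i&1\end{pmatrix}\ \text{ otherwise.}$$
We claim that all coefficients of $g_j^{-1}M(u_{ij})g_i$ have valuation at least $-3\eta_v(ij)$. Reversing the edge replaces this matrix by its adjugate, so we may assume that $c_j=\eta_v(ij)$. By symmetry, assume that $a_i\ge b_i$. Since $a_i=a_j$ or $b_i=b_j$, we get $b_i\le c_j$. So $z_j$, $1/u_{ij}$ and the coefficients of $g_j^{-1}$ all have valuation at least $-c_j$. The claim now follows from
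$$M(u_{ij})g_i=\begin{pmatrix}1&\kappa z_j\\ \kappa/u_{ij}&1-\kappa^2+\kappa^2z_j/u_{ij}\end{pmatrix}.$$
The matrices $g_i$ cancel in the trace along a closed walk. Summing over $v$, each coefficient of the trace has height at most $3r\delta\Lambda$. This proves (b).
\end{proof}

\section{Monodromy and walks of length five}\label{sec:mon}
Let $\K$ be a field of characteristic zero, with an involution $z\mapsto\bar z$ and a derivation $\partial$ commuting with it. Let $\Gamma$ be a connected bipartite graph, possibly infinite. Suppose that its vertices carry distinct elements $z_i\in\K$, and that $u_{ij}=z_j-z_i$ satisfies $u_{ij}\bar u_{ij}=1$ on every edge.

\begin{prop}\label{five}
Assume that the fundamental group of $\Gamma$ is not cyclic, and that $\partial$ kills all coefficients of the traces of the monodromies of closed walks. Assume also that some cycle contains consecutive vertices $j,o,j'$ with $\partial(u_{oj}/u_{oj'})\ne0$. Then there is a nonzero polynomial $J\in\K[u_1,\dots,u_5]$ such that each vertex is the end of only finitely many walks of length five from $o$ whose edge vectors satisfy $J\ne0$.
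\end{prop}
\begin{proof}
Extend $\partial$ to an algebraic closure $\Omega$ of $\K$, and put $\partial\kappa=0$ and $\bar\kappa=\kappa$. To a closed walk of length $2k$ at $o$, assign its monodromy divided by $(1-\kappa^2)^k$. This maps the fundamental group onto a group $\Pi\subset SL_2(\K(\kappa))$. At $\kappa=1$ the monodromy equals
\begin{equation}\label{one}
\prod_{i=1}^{2k-1}\Bigl(1+\frac{u_i}{u_{i+1}}\Bigr)\cdot\begin{pmatrix}u_{2k}/u_1&u_{2k}\\1/u_1&1\end{pmatrix},
\end{equation}
which has rank one if the walk never backtracks. So the map is injective, and $\Pi$ is free and nonabelian. Let $B$ be the matrix \eqref{one} of the given cycle, based at $o$. It has rank one and nonzero trace, and $\partial$ does not kill the ratio of its diagonal entries.

\smallskip\noindent{\it A differential equation.}
Since $\Pi$ is not solvable, it has no common eigenvector over any extension field. By Burnside's theorem it contains a basis $\gamma^{(1)},\dots,\gamma^{(4)}$ of the matrix algebra. Let $\K_0$ be the kernel of $\partial$ in $\K$. The trace pairing is nondegenerate and takes values in $\K_0(\kappa)$ on $\Pi$. So every element of $\Pi$ has coordinates in $\K_0(\kappa)$. The linear map $\gamma^{(k)}\mapsto\partial\gamma^{(k)}$ therefore agrees with $\partial$ on $\Pi$, and is a derivation of the matrix algebra. Such derivations are inner. Hence there is a unique traceless matrix $A$ over $\K(\kappa)$ with
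\begin{equation}\label{lax}
\partial\gamma=[A,\gamma]\qquad\text{for all }\gamma\in\Pi.
\end{equation}
By construction, $A$ has a denominator in $\K_0[\kappa]$. Its finite poles are thus killed by $\partial$, and $\partial$ acts coefficientwise on Laurent expansions at every pole of $A$.

Let $\pi$ be the local parameter $\kappa-\kappa_0$ at a finite pole, or $1/\kappa$ at a pole at infinity. Write $A=\pi^{-m}(A_0+A_1\pi+\cdots)$, with $m\ge1$ and $A_0\ne0$. The leading coefficient of any nonzero solution of $\partial X=[A,X]$ commutes with $A_0$. If $X$ is traceless, this coefficient is a nonzero multiple of $A_0$. Let $X,Y$ be the traceless parts of two noncommuting elements of $\Pi$. Then $X$ and $[X,Y]$ are nonzero traceless solutions, and $\tr(X[X,Y])=0$. So $\tr A_0^2=0$, that is, $A_0$ is nilpotent.

\smallskip\noindent{\it Locating a pole.}
Replacing $\kappa$ by $-\kappa$ conjugates each $M(u)$ by $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, and the involution conjugates it by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. By uniqueness, $A$ has the same two symmetries. At a pole at $0$ or $\infty$, the matrix $A_0$ would therefore be diagonal or of the form $\left(\begin{smallmatrix}0&a\\ \bar a&0\end{smallmatrix}\right)$. No such matrix is nonzero and nilpotent. At a pole at $1$, the matrix $A_0$ would commute with $B$. This is impossible, as $B$ has distinct eigenvalues. By symmetry there is no pole at $-1$.

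If $A$ had no pole at all, it would be independent of $\kappa$, and hence diagonal. Then $\partial B=[A,B]$ would have zero diagonal, contrary to the choice of $B$. So $A$ has a pole at some $\kappa_0\in\Omega\setminus\{0,1,-1\}$.

Expand $\gamma\in\Pi$ at this pole as $\gamma_0+\gamma_1\pi+\cdots$. Since $\gamma_0$ commutes with $A_0$, we have $\gamma_0=\pm I+\beta A_0$ for some $\beta\in\Omega$. The next coefficient of \eqref{lax} says that $[A_0,\gamma_1]+\beta[A_1,A_0]$ equals $(\partial\beta)A_0+\beta\,\partial A_0$ if $m=1$, and equals $0$ otherwise. Choose a matrix $N$ with $[N,A_0]=A_0$, so that $\tr(NA_0)=0$. Multiplying by $N$ and taking traces gives
$$\tr(A_0\gamma_1)=\tau\beta,$$
with $\tau$ independent of $\gamma$. The condition $\det\gamma=1$ gives a second, independent equation, $\tr(\gamma_0^{-1}\gamma_1)=0$. So, with $R=\Omega[\pi]/(\pi^2)$, the image of $\Pi$ in the six-dimensional group $SL_2(R)$ has Zariski closure of dimension at most three.

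\smallskip\noindent{\it Five independent steps.}
In the connected eight-dimensional group $\mathcal G=SL_2(R)\times\Omega^2$, put
$$g(u)=\bigl(M(u)/\sqrt{1-\kappa^2},\ u,\ 1/u\bigr),$$
for a fixed square root in $R$. Then $g(-u)=g(u)^{-1}$. Both $\sum u_i$ and $\sum1/u_i$ vanish on closed walks. So the products of the $g(u_i)$ along closed walks at $o$ lie in a closed subgroup $\mathcal H$ of dimension at most three. For a walk from $o$, the coset
$$\Theta_k(u_1,\dots,u_k)=g(u_k)\cdots g(u_1)\mathcal H$$
depends only on its last vertex.

The elements $g(u)^{-1}g(u')$, for $u,u'\in\Omega^\times$, generate a dense subgroup of $\mathcal G$. Indeed, the Lie algebra of its closure contains, for all $u$,
$$g(u)^{-1}\,u\frac{d}{du}g(u)=\Bigl(\frac1{1-\kappa^2}\begin{pmatrix}\kappa^2&\kappa u\\-\kappa/u&-\kappa^2\end{pmatrix},\ u,\ -\frac1u\Bigr).$$
So it contains the coefficients of $1$, $u$ and $1/u$ separately. The element $\lambda=\kappa^2/(1-\kappa^2)$ has nonzero value and nonzero derivative at $\kappa_0$, so $\lambda$ and $\lambda^2$ span $R$. Bracketing the coefficient of $u$ once and twice with the constant coefficient gives all strictly upper triangular matrices over $R$. The strictly lower triangular ones arise in the same way. These generate $\mathfrak{sl}_2(R)$, and the coefficients of $u$ and $1/u$ then supply $\Omega^2$.

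Let $V_k\subset\mathcal G/\mathcal H$ be the closure of $\Theta_k((\Omega^\times)^k)$. It is irreducible, and $g(u)V_k\subset V_{k+1}$. If $\dim V_{k+1}=\dim V_k$, then $g(u)V_k=V_{k+1}$ for all $u$. In that case $V_k$ is invariant under a dense subgroup, and so equals $\mathcal G/\mathcal H$, which has dimension at least five. It follows that $\dim V_5=5$. Hence $\Theta_5$ has finite fibres outside the zero set of some nonzero polynomial. Multiplying this polynomial by its conjugates over $\K$ gives $J$.
\end{proof}

\section{Proofs of Theorem~\ref{main} and Corollary~\ref{cor}}\label{sec:proof}
\paragraph{Passing to an extremal graph.}
We may assume that $\alpha=1/5+\eps<1$. Take a bipartite subgraph with at least half of the edges. In it, choose a nonempty vertex set $S$ that maximizes $e(S)/|S|^{1+\alpha}$, where $e(S)$ is the number of edges spanned by $S$. The maximum is at least $C/2$. So $S$ spans an extremal graph, and $|S|$ is as large as we wish if $C_\eps$ is large. Adding edges preserves rigidity. It therefore suffices to show that all unit frameworks on sufficiently large extremal graphs are rigid.

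Suppose not. Then we have a sequence as in Section~\ref{sec:poles}, and we apply Proposition~\ref{heights} to it.

\paragraph{The limit graph.}
Fix a nonprincipal ultrafilter, and let $\K$ be the ultraproduct of the fields $K$. Let $\Gamma$ be the connected component of $i_0$ in the ultraproduct of the graphs $G'$. Its vertices carry distinct elements $z_i\in\K$, and $u\bar u=1$ on its edges. It has the following property.
\begin{quote}
$(**)$ For every vertex $o$ and every nonzero $J\in\K[u_1,\dots,u_5]$, some vertex is the end of infinitely many walks of length five from $o$ with $J\ne0$.
\end{quote}
Indeed, represent $o$ and $J$ in the finite graphs $G'$. Build a walk one edge at a time, keeping the partially evaluated polynomial nonzero. The edge vectors at a vertex are distinct, so at most $\deg J$ choices are forbidden at each stage. Some vertex is then the end of at least $(\Delta/4-\deg J)^5/n$ such walks. This number tends to infinity, because $\alpha>1/5$.

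Apply $(**)$ with $J=\prod_{i=1}^4(u_i+u_{i+1})$. We get infinitely many non-backtracking walks with the same ends and the same length. So the fundamental group of $\Gamma$ is not cyclic. Choose a cycle with consecutive vertices $j,o,j'$, and put $\phi=u_{oj}/u_{oj'}$.

\paragraph{A derivation.}
Let $\K'\subset\K$ consist of the elements for which $\hgt/\Lambda$ tends to zero along the ultrafilter. It is a subfield, it contains $\sqrt{-1}$, and it is stable under conjugation. It is algebraically closed in $\K$, since the height of a root of a monic polynomial is at most the sum of the heights of the coefficients. By Proposition~\ref{heights}, it contains the coefficients of the traces of all closed walks in $\Gamma$, but it does not contain $\phi$.

Let $F'\subset F$ be the subfields of $\K'\subset\K$ fixed by conjugation. The real or the imaginary part of $\phi$ is transcendental over $F'$. Choose a derivation of $F$ that vanishes on $F'$ and maps this part to $1$, and extend it to $\K=F(\sqrt{-1})$. The resulting derivation $\partial$ commutes with conjugation, kills $\K'$, and satisfies $\partial\phi\ne0$.

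All hypotheses of Proposition~\ref{five} now hold, and its conclusion contradicts $(**)$. This proves Theorem~\ref{main}.\hfill$\qed$

\paragraph{Proof of Corollary~\ref{cor}.}
For (a), keep the edges of the most frequent length, rescale, and apply Theorem~\ref{main}. For (b), apply the theorem repeatedly to the unit distance graph, each time removing the edges of the rigid part found, until fewer than $C_\eps n^{6/5+\eps}$ edges remain. Move a rigid part so that one of its edges joins $(0,0)$ and $(1,0)$. With this edge pinned, its placement is an isolated point of a real algebraic set defined over $\mathbb Q$. Its coordinates are therefore algebraic.\hfill$\qed$

\begin{thebibliography}{99}

\bibitem{AR}
L. Asimow and B. Roth,
The rigidity of graphs,
{\it Trans. Amer. Math. Soc.} 245 (1978), 279--289.

\bibitem{BCR}
J. Bochnak, M. Coste and M.-F. Roy,
{\it Real Algebraic Geometry}, Springer, 1998.

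\bibitem{CSW}
R. Connelly, I. Sabitov and A. Walz,
The bellows conjecture,
{\it Beitr\"age Algebra Geom.} 38 (1997), 1--10.

\bibitem{EK}
M. Einsiedler and A. Katok,
Invariant measures on $G/\Gamma$ for split simple Lie groups,
{\it Comm. Pure Appl. Math.} 56 (2003), 1184--1221.

\bibitem{GLS}
G. Grasegger, J. Legersk\'y and J. Schicho,
Graphs with flexible labelings,
{\it Discrete Comput. Geom.} 62 (2019), 461--480.

\bibitem{Lam}
G. Laman,
On graphs and rigidity of plane skeletal structures,
{\it J. Engrg. Math.} 4 (1970), 331--340.

\bibitem{OAI}
OpenAI,
A power saving for planar unit distances,
preprint, 2026, {\tt github.com/openai/math}.

\bibitem{PRS}
J. Pach, O. E. Raz and J. Solymosi,
Erd\H os's unit distance problem and rigidity,
{\it Proc. SoCG 2026}, LIPIcs 367, Article 83. Also in {\tt arXiv:2507.15679}.

\bibitem{RS}
O. E. Raz and J. Solymosi,
Dense graphs have rigid parts,
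{\it Discrete Comput. Geom.} 69 (2023), 1079--1094. Also in {\tt arXiv:1901.10631}.

\bibitem{Sol}
J. Solymosi,
Rich unit circles and planar unit distances,
{\tt arXiv:2612.46499}.

\bibitem{SST}
J. Spencer, E. Szemer\'edi and W. T. Trotter,
Unit distances in the Euclidean plane,
in {\it Graph Theory and Combinatorics}, Academic Press, 1984.

\bibitem{TT}
S. Tabachnikov and E. Tsukerman,
On the discrete bicycle transformation,
{\it Publ. Mat. Urug.} 14 (2013), 201--219.

\bibitem{Toth}
C. D. T\'oth,
The Szemer\'edi--Trotter theorem in the complex plane,
{\it Combinatorica} 35 (2015), 95--126.

\bibitem{Zahl}
J. Zahl,
A Szemer\'edi--Trotter type theorem in $\R^4$,
{\it Discrete Comput. Geom.} 54 (2015), 513--572.

\end{thebibliography}
\end{document}
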